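\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Clop}{\mathsf{Clop}}
\newcommand{\Ult}{\mathsf{Ult}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\title[Zero-dimensional covers of Radon--Nikod\'ym compact spaces]{Closed relations and zero-dimensional covers of Radon--Nikod\'ym compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each compact Hausdorff space is a quotient of a Stone space, and each Eberlein compact space is a quotient of an Eberlein Stone space. We prove in $\mathsf{ZFC}$ that the corresponding statement about Radon--Nikod\'ym compact spaces is false: there is a separable Radon--Nikod\'ym compact space of weight $\aleph_1$ that is not a continuous image of any zero-dimensional Radon--Nikod\'ym compact space. This settles a question that remained open after the solution of Namioka's problem.

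The example is the space of probability measures on a scattered compact space. The proof uses filters, which induce closed relations between Stone spaces, to make the operation of adding mass to a measure infinitely divisible.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Nam87} Namioka began the systematic study of Radon--Nikod\'ym (RN) compact spaces, which are, up to homeomorphism, the weak$^*$ compact subsets of duals of Asplund spaces. Among them are all Eberlein compact spaces and all scattered compact spaces. Benyamini, Rudin, and Wage \cite{BRW77} had shown that continuous images of Eberlein compact spaces are Eberlein, and that every Eberlein compact space is a continuous image of a zero-dimensional one. Namioka asked whether the first of these facts extends to RN compact spaces, and Avil\'es and Koszmider \cite{AK13} proved that it does not. This paper is about the second.

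\begin{question}\label{q:main}
Is every RN compact space a continuous image of a zero-dimensional RN compact space?
\end{question}

The question belongs to the group of problems surrounding Namioka's (see \cite{Arv02,AK10,AK13}). Zero-dimensional RN compact spaces are exactly the closed subspaces of countable products of scattered compact spaces. Thus, a positive answer would mean that all RN compact spaces can be built from scattered ones by taking countable products, closed subspaces, and continuous images. To our knowledge, no counterexample was known, even under additional set-theoretic assumptions.

We answer Question~\ref{q:main} in the negative. Let $S$ be the scattered compactification of $\omega$ determined by a strictly increasing $\omega_1$-sequence of subsets of $\omega$ modulo finite sets. We prove that the RN compact space $P(S)$ of probability measures on $S$ is not a continuous image of a zero-dimensional RN compact space (see Theorem~\ref{t:main}). Its weight is $\aleph_1$, the least possible. By contrast, a non-RN continuous image of an RN compact space must have weight at least $\mathfrak b$ \cite{Avi05}. Our argument applies to every scattered compact space with a countable subspace that is not bisequential, and in particular to the space associated with any infinite maximal almost disjoint family.

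We use the language of Abbadini, Bezhanishvili, and Carai \cite{ABC23}, who present compact Hausdorff spaces as Stone spaces with closed equivalence relations and use closed relations, rather than functions, as morphisms. Dually, these morphisms are subordinations between boolean algebras. Question~\ref{q:main} asks whether an RN compact space always has such a presentation in which the Stone space is RN. Closed relations enter our solution twice. First, we show that such a presentation amounts to a sequence of closed relations into scattered spaces that separates disjoint closed sets (see Proposition~\ref{p:relations}). Second, we use filters, which induce closed relations, to show that no such sequence exists for $P(S)$.

The idea of the second step is as follows. We build a probability measure on $\omega$ in small installments, while tracking a point of a given scattered space that predicts the outcome. At each installment, either we can place the mass where we want without changing the prediction, or we can lower the Cantor--Bendixson rank of the prediction. The latter happens only finitely often. If we halve the installment each time it happens, then most of the mass ends up where we want it, and the prediction turns out to be wrong. For this to work, predictions must not depend on how the remaining mass is later subdivided. We achieve this by constructing filters that induce closed relations $R_t$, indexed by dyadic rationals, such that $R_{s+t}=R_t\circ R_s$ (see Theorem~\ref{t:semigroup}).

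Several other lines of research are related to this paper. The duality for closed relations between Stone spaces is due to Celani \cite{Cel18}; for ordered versions and later developments see \cite{JKM19,KMJ26}. Our product of filters is the one familiar from the algebra of $\beta\mathbb N$ \cite{HS12}, and Theorem~\ref{t:semigroup} is akin to constructions of idempotent filters \cite{Pap90}. The principle that a well-founded set of steps can be given small mass comes from Pt\'ak's lemma \cite{Pta59} and the repeated averages of \cite{AMT98}. Finally, separating many pairs of closed sets by clopen sets of low joint complexity is an infinite analogue of the disambiguation of partial concept classes studied in \cite{AHHM21}.

\section{Presenting RN compact spaces by Stone spaces}

All compact spaces are assumed to be Hausdorff. A \emph{Stone space} is a zero-dimensional compact space, $\Clop(X)$ is the boolean algebra of clopen subsets of $X$, and $\Ult(B)$ is the Stone space of a boolean algebra $B$. A relation $R\colon X\to Y$ between compact spaces is \emph{closed} if it is closed in $X\times Y$, in which case the image $R[F]$ of each closed set $F$ is closed. We call $R$ \emph{total} if $R[x]\ne\varnothing$ for each $x\in X$. In a composition $T\circ R$, the relation $R$ is applied first.

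\begin{definition}
A relation $\prec$ from a boolean algebra $A$ to a boolean algebra $B$ is a \emph{subordination} if:
\begin{enumerate}
\item $0\prec 0$ and $1\prec 1$;
\item $a\prec c$ and $b\prec c$ imply $a\vee b\prec c$;
\item $a\prec c$ and $a\prec d$ imply $a\prec c\wedge d$;
\item $a\le b\prec c\le d$ implies $a\prec d$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite{Cel18}, \cite[Cor.~2.6, Rem.~2.7]{ABC23}}]\label{t:duality}
Let $X,Y$ be Stone spaces. For a closed relation $R\colon X\to Y$, set $U\prec_R V$ iff $R[U]\subseteq V$. Then $R\mapsto{\prec_R}$ is a bijection between closed relations from $X$ to $Y$ and subordinations from $\Clop(X)$ to $\Clop(Y)$. These bijections preserve composition of relations.
\end{theorem}

A space is \emph{scattered} if each of its nonempty subspaces has an isolated point. Scattered compact spaces are Stone spaces. We write $\rk(x)$ for the Cantor--Bendixson rank of a point $x$ of such a space, and recall that $x$ has a clopen neighborhood in which all other points have smaller rank. For a compact space $S$, let $P(S)$ be the space of Radon probability measures on $S$ with the weak$^*$ topology. We need the following standard facts (see also \cite{Fab97}).

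\begin{theorem}\label{t:facts}
\mbox{}
\begin{enumerate}
\item \cite{Nam87} A compact space $K$ is RN iff there is a lower semicontinuous metric $d\colon K\times K\to[0,\infty)$ that \emph{fragments} $K$; that is, each nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter.
\item \cite{Nam87} Closed subspaces and countable products of RN compact spaces are RN.
\item \cite{NP75} If $S$ is a scattered compact space, then $C(S)$ is Asplund. Hence, $S$, $P(S)$, and the dual unit ball of $C(S)$ are RN compact.
\end{enumerate}
\end{theorem}

The next lemma is known (cf.~\cite{Arv02}). We include its short proof.

\begin{lemma}\label{l:quotients}
Let $M$ be an RN Stone space. There are scattered compact spaces $L_n$ and continuous maps $q_n\colon M\to L_n$, $n\ge1$, such that each clopen subset of $M$ has the form $q_n^{-1}[C]$ for some $n$ and some $C\in\Clop(L_n)$.
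\end{lemma}

\begin{proof}
Let $d$ be as in Theorem~\ref{t:facts}(1). Let $B_n$ be the subalgebra of $\Clop(M)$ consisting of those $U$ such that $d(x,y)\ge1/n$ whenever $x\in U$ and $y\notin U$. If $U$ is a nonempty proper clopen set, then $d$ attains a positive minimum on the compact set $U\times(M\setminus U)$. Therefore, $\Clop(M)=\bigcup_nB_n$. Let $L_n=\Ult(B_n)$ and let $q_n\colon M\to L_n$ be the surjection dual to the inclusion of $B_n$. It is left to show that $L_n$ is scattered.

Let $F\subseteq L_n$ be nonempty and closed. By compactness and Zorn's lemma, there is a minimal closed $M'\subseteq M$ with $q_n[M']=F$. Choose a nonempty relatively open $O\subseteq M'$ of diameter less than $1/n$. Then $q_n[O]$ is a singleton $\{y\}$. The closed set $q_n[M'\setminus O]$ contains $F\setminus\{y\}$, and it differs from $F$ by minimality. Thus, $y$ is isolated in $F$.
\end{proof}

\begin{proposition}\label{p:relations}
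For a compact space $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is a continuous image of an RN Stone space.
\item There are scattered compact spaces $L_n$ and total closed relations $T_n\colon K\to L_n$ such that for all disjoint closed $F,G\subseteq K$ there is $n$ with $T_n[F]\cap T_n[G]=\varnothing$.
\item $K$ is a continuous image of a closed subspace of a countable product of scattered compact spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2). Let $\pi\colon M\to K$ be a continuous surjection from an RN Stone space, and let $q_n$ be as in Lemma~\ref{l:quotients}. The relation $T_n=\{(\pi(z),q_n(z))\mid z\in M\}$ is closed and total. If $F,G\subseteq K$ are disjoint and closed, then some clopen set $q_n^{-1}[C]$ contains $\pi^{-1}[F]$ and misses $\pi^{-1}[G]$. Thus, $T_n[F]\subseteq C$ and $T_n[G]\cap C=\varnothing$.

(2)$\Rightarrow$(3). Let $W$ be the closed subspace of $K\times\prod_nL_n$ consisting of the pairs $(x,(y_n))$ such that $y_n\in T_n[x]$ for each $n$. Since the $T_n$ are total, $W$ projects onto $K$. Applying (2) to singletons shows that the projection $W\to\prod_nL_n$ is one-to-one, and hence is a closed embedding.

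(3)$\Rightarrow$(1). This follows from items (2) and (3) of Theorem~\ref{t:facts}.
\end{proof}

\section{A divisible semigroup of closed relations}

In this section we construct the closed relations that describe the addition of mass to a measure on $\omega$.

Let $D$ be the set of finitely supported functions from $\omega$ to the nonnegative dyadic rationals. It is a countable commutative monoid under addition. We regard $\mu\in D$ as a measure, and write $\mu(A)=\sum_{n\in A}\mu(n)$ and $|\mu|=\mu(\omega)$. Let $D_t=\{\mu\in D\mid |\mu|=t\}$, and for $U\subseteq D$ let
\[
U-\mu=\{\nu\in D\mid \mu+\nu\in U\}.
\]
We give $D$ the discrete topology and identify $\Clop(\beta D)$ with the powerset of $D$. All filters are assumed to be proper.

\begin{definition}
Let $\F$ and $\G$ be filters on $D$.
\begin{enumerate}
\item Define $\F*\G$ by
\[
U\in\F*\G\iff\{\mu\in D\mid U-\mu\in\G\}\in\F.
\]
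\item For $U,V\subseteq D$, set $U\prec_\F V$ iff $V-\mu\in\F$ for each $\mu\in U$.
\end{enumerate}
\end{definition}

It is immediate that $\F*\G$ is a filter, and that $*$ is monotone in both arguments and has the principal filter at $0$ as its unit. It is also associative, since $(U-\mu)-\nu=U-(\mu+\nu)$. Moreover, $\prec_\F$ is a subordination. We denote by $R_\F\colon\beta D\to\beta D$ the closed relation that corresponds to it under Theorem~\ref{t:duality}. Since $\{\mu\}\not\prec_\F\varnothing$, we have $R_\F[\mu]\ne\varnothing$ for each $\mu\in D$.

\begin{lemma}\label{l:composition}
$R_{\F*\G}=R_\G\circ R_\F$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:duality}, it is enough to show that $U\prec_{\F*\G}W$ iff $U\prec_\F V\prec_\G W$ for some $V$. The largest $V$ with $V\prec_\G W$ is $V_0=\{\lambda\mid W-\lambda\in\G\}$. For each $\mu$ we have $V_0-\mu=\{\nu\mid (W-\mu)-\nu\in\G\}$. Therefore, $V_0-\mu\in\F$ iff $W-\mu\in\F*\G$, and so $U\prec_\F V_0$ iff $U\prec_{\F*\G}W$.
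\end{proof}

We next introduce the families of sets on which the mass will be placed.

\begin{definition}\label{d:hitting}
Let $u$ be an ultrafilter on $\omega$.
\begin{enumerate}
\item A family $\X$ of subsets of $\omega$ is \emph{large} if for each sequence $(Y_i)_{i\in\omega}$ of members of $u$ there is $A\in\X$ that meets every $Y_i$.
\item We call $(\A,u)$ a \emph{hitting pair} if $\A$ is large and no member of $\A$ belongs to $u$.
\item For $\nu\in D$, let $\X_\nu$ be the family of those $A\in\X$ that contain the support of $\nu$.
\end{enumerate}
\end{definition}

Large families are nonempty, and $(\X_\mu)_\nu=\X_{\mu+\nu}$ for all $\mu,\nu\in D$.

\begin{lemma}\label{l:large}
Let $\X$ be large.
\begin{enumerate}
\item If $\X$ is a union of countably many families, then one of them is large.
\item The set of $n\in\omega$ for which $\{A\in\X\mid n\in A\}$ is large belongs to $u$.
\end{enumerate}
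\end{lemma}

\begin{proof}
(1). Suppose none of the families is large, and choose for each of them a sequence in $u$ witnessing this. Merging these sequences into one shows that $\X$ is not large.

(2). Otherwise, the complement $Y$ of this set belongs to $u$. Then $\X$ is the union of $\{A\in\X\mid A\cap Y=\varnothing\}$ and the families $\{A\in\X\mid n\in A\}$ for $n\in Y$. None of these is large, contradicting (1).
\end{proof}

\begin{theorem}\label{t:semigroup}
Let $(\A,u)$ be a hitting pair. There are filters $\F_t$ on $D$, indexed by the nonnegative dyadic rationals, such that:
\begin{enumerate}
\item $D_t\in\F_t$;
\item $\F_{s+t}=\F_s*\F_t$;
\item if $t=2^{-k}$ with $k\in\omega$ and $A\in\A$, then $\{\nu\in D_t\mid\nu(A)=0\}\in\F_t$;
\item if $t=2^{-k}$ with $k\in\omega$ and $\X\subseteq\A$ is large, then $\{\nu\in D_t\mid\X_\nu\text{ is large}\}\in\F_t$.
\end{enumerate}
Consequently, the closed relations $R_t=R_{\F_t}$ satisfy $R_{s+t}=R_t\circ R_s$.
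\end{theorem}

\begin{proof}
Denote the sets in (3) and (4) by $N_k(A)$ and $G_k(\X)$. For fixed $k$ they have the finite intersection property. Indeed, let $A_1,\dots,A_p\in\A$ and let $\X^1,\dots,\X^r\subseteq\A$ be large. Since no $A_i$ belongs to $u$, Lemma~\ref{l:large}(2) yields $n\notin A_1\cup\dots\cup A_p$ such that $\{A\in\X^j\mid n\in A\}$ is large for each $j$. The measure $2^{-k}\delta_n$ then lies in each $N_k(A_i)$ and each $G_k(\X^j)$. Let $\G_k$ be the filter generated by the sets $N_k(A)$ and $G_k(\X)$.

We show that $\G_k\subseteq\G_{k+1}*\G_{k+1}$. If $\mu\in N_{k+1}(A)$, then $N_k(A)-\mu\supseteq N_{k+1}(A)$. If $\mu\in G_{k+1}(\X)$, then $\X_\mu$ is large and $G_k(\X)-\mu\supseteq G_{k+1}(\X_\mu)$. Thus, each generator of $\G_k$ belongs to $\G_{k+1}*\G_{k+1}$.

Consider the sequences of filters $(\HH_k)_{k\in\omega}$ satisfying
\begin{equation}\label{e:sub}
\G_k\subseteq\HH_k\subseteq\HH_{k+1}*\HH_{k+1}\quad\text{for each }k,\tag{$\ast$}
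\end{equation}
ordered by termwise inclusion. We just saw that $(\G_k)$ is such a sequence. Since $*$ is monotone, the termwise union of a nonempty chain of such sequences again satisfies \eqref{e:sub}. By Zorn's lemma, there is a maximal one, say $(\HH_k)$. Set $\HH'_k=\HH_{k+1}*\HH_{k+1}$. Then $\HH_k\subseteq\HH'_k$ for each $k$, and so
\[
\G_k\subseteq\HH'_k=\HH_{k+1}*\HH_{k+1}\subseteq\HH'_{k+1}*\HH'_{k+1}.
\]
By maximality, $\HH_k=\HH_{k+1}*\HH_{k+1}$ for each $k$.

For $t=m2^{-k}$, let $\F_t$ be the $m$-th power of $\HH_k$ with respect to $*$, the $0$-th power being the principal filter at $0$. By the last equality and associativity, $\F_t$ does not depend on the choice of $m$ and $k$, and (2) holds. Items (3) and (4) hold because $\G_k\subseteq\HH_k$. Since $D_{2^{-k}}\in\HH_k$ and mass is additive, (1) holds as well. The final claim follows from Lemma~\ref{l:composition}.
\end{proof}

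\begin{remark}
If $\F$ is an ultrafilter, then $R_\F$ is a continuous function. However, an ultrafilter extending $\F_t$ has no reason to be a square with respect to $*$, so the proof above does not produce a semigroup of functions. Working with relations gives us divisibility, at the cost of having sets of limits instead of single limits. In a scattered space this cost is harmless, because we can pass to isolated points.
\end{remark}

\section{Closed relations into a scattered space}

We now carry out the construction by installments outlined in the introduction. Throughout the section we fix a hitting pair $(\A,u)$, together with $\F_t$ and $R_t$ as in Theorem~\ref{t:semigroup}. We also fix a scattered compact space $L$, a function $h\colon D_1\to L$, and clopen sets $C_A\subseteq L$ for $A\in\A$, such that
\begin{equation}\label{e:zero}
\mu(A)=0\ \Longrightarrow\ h(\mu)\notin C_A\qquad(\mu\in D_1,\ A\in\A).\tag{$\ast\ast$}
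\end{equation}
Extend $h$ to $D$ arbitrarily, and let $\beta h\colon\beta D\to L$ be its continuous extension.

\begin{definition}
For $\mu\in D$ with $|\mu|\le1$, let $Z(\mu)=(\beta h\circ R_{1-|\mu|})[\mu]$.
\end{definition}

Each $Z(\mu)$ is a nonempty closed subset of $L$. We think of its points as the possible outcomes once the remaining mass has been added to $\mu$.

\begin{lemma}\label{l:Z}
Let $\mu\in D$ with $|\mu|\le1$, and let $C\in\Clop(L)$.
\begin{enumerate}
\item $Z(0)\cap C_A=\varnothing$ for each $A\in\A$.
\item If $|\mu|=1$, then $Z(\mu)=\{h(\mu)\}$.
\item If $0\le s\le1-|\mu|$ is dyadic, then
\[
Z(\mu)\subseteq C\iff\{\nu\in D_s\mid Z(\mu+\nu)\subseteq C\}\in\F_s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=1-|\mu|$ and $U=h^{-1}[C]$. The clopen subset of $\beta D$ identified with $U$ is $(\beta h)^{-1}[C]$. Therefore, Theorem~\ref{t:duality} gives
\begin{equation}\label{e:Z}
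Z(\mu)\subseteq C\iff\{\mu\}\prec_{\F_t}U\iff U-\mu\in\F_t.\tag{$\dagger$}
\end{equation}

(1). By \eqref{e:zero}, the set $h^{-1}[L\setminus C_A]$ contains $\{\nu\in D_1\mid\nu(A)=0\}$, which belongs to $\F_1$. Now apply \eqref{e:Z} to $0$ and $L\setminus C_A$.

(2). Since $\F_0$ is the principal filter at $0$, \eqref{e:Z} says that $Z(\mu)\subseteq C$ iff $h(\mu)\in C$. As this holds for every clopen $C$, the claim follows.

(3). Since $\F_t=\F_s*\F_{t-s}$ and $D_s\in\F_s$, we have
\[
U-\mu\in\F_t\iff\{\nu\in D_s\mid U-(\mu+\nu)\in\F_{t-s}\}\in\F_s.
\]
It remains to apply \eqref{e:Z} to $\mu$ and to each $\mu+\nu$.
\end{proof}

\begin{definition}
A \emph{position} is a triple $(\mu,x,\X)$ such that:
\begin{enumerate}
\item $\mu\in D$ and $|\mu|\le1$;
\item $x$ is an isolated point of $Z(\mu)$;
\item $\X\subseteq\A$ is large and $x\notin C_A$ for each $A\in\X$.
\end{enumerate}
\end{definition}

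\begin{lemma}\label{l:step}
Let $(\mu,x,\X)$ be a position and $s=2^{-k}\le1-|\mu|$. There are $\nu\in D_s$ and a position $(\mu+\nu,x',\X')$ such that $\X'\subseteq\X$ and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x'=x$ and $\nu(A)=s$ for each $A\in\X'$;
\item $\rk(x')<\rk(x)$.
\end{enumerate}
Here ranks are computed in $L$.
\end{lemma}

\begin{proof}
Choose a clopen $B\subseteq L$ such that $B\cap Z(\mu)=\{x\}$ and all points of $B\setminus\{x\}$ have smaller rank than $x$. Set
\[
N=\{\nu\in D_s\mid B\cap Z(\mu+\nu)\ne\varnothing\},\qquad
G=\{\nu\in D_s\mid\X_\nu\text{ is large}\}.
\]
Since $Z(\mu)\nsubseteq L\setminus B$, Lemma~\ref{l:Z}(3) yields $D_s\setminus N\notin\F_s$. Therefore, $N$ meets every member of $\F_s$. Because $G\in\F_s$ by Theorem~\ref{t:semigroup}(4), so does $N\cap G$.

First suppose that $B\cap Z(\mu+\nu)=\{x\}$ for some $\nu\in N\cap G$. Then $(\mu+\nu,x,\X_\nu)$ is a position satisfying (a).

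Otherwise, for each $\nu\in N\cap G$ the set $(B\setminus\{x\})\cap Z(\mu+\nu)$ is nonempty and open in $Z(\mu+\nu)$. Since $L$ is scattered, this set contains an isolated point $x_\nu$ of $Z(\mu+\nu)$. By the choice of $B$, we have $\rk(x_\nu)<\rk(x)$.

Let $A\in\X$. Since $x\notin C_A$, the set $Z(\mu)$ misses the clopen set $B\cap C_A$. By Lemma~\ref{l:Z}(3),
\[
\{\nu\in D_s\mid Z(\mu+\nu)\cap B\cap C_A=\varnothing\}\in\F_s.
\]
This set therefore contains some $\nu\in N\cap G$, and for this $\nu$ we have $x_\nu\notin C_A$. Consequently,
\[
\X=\bigcup_{\nu\in N\cap G}\{A\in\X\mid x_\nu\notin C_A\}.
\]
Because $D$ is countable, Lemma~\ref{l:large}(1) provides $\nu\in N\cap G$ for which $\X'=\{A\in\X\mid x_\nu\notin C_A\}$ is large. Thus, $(\mu+\nu,x_\nu,\X')$ is a position satisfying (b).
\end{proof}

\begin{theorem}\label{t:nosep}
There are $\mu\in D_1$ and $A\in\A$ such that $\mu(A)>1/2$ and $h(\mu)\notin C_A$.
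\end{theorem}

\begin{proof}
Let $x_0$ be an isolated point of $Z(0)$. By Lemma~\ref{l:Z}(1), $(0,x_0,\A)$ is a position. Starting from it, we apply Lemma~\ref{l:step} repeatedly for as long as the current measure has mass less than $1$. At each step we take $s=2^{-j-2}$, where $j$ is the number of earlier steps of type (b). The current mass is an integer multiple of $s$, so $s$ does not exceed the remaining mass and the lemma applies.

Steps of type (a) keep the current point, and steps of type (b) lower its rank. Therefore, there are only finitely many steps of type (b). After the last of them $s$ is constant, so the process stops at a position $(\mu,x,\X)$ with $|\mu|=1$. By Lemma~\ref{l:Z}(2), $x=h(\mu)$.

Let $A\in\X$. Then $h(\mu)\notin C_A$. Since the families decrease along the process, the mass added at each step of type (a) lies entirely in $A$. The total mass added at steps of type (b) is less than $\sum_{j\ge0}2^{-j-2}=1/2$. Thus, $\mu(A)>1/2$.
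\end{proof}

\section{RN compact spaces that are not quotients of RN Stone spaces}

In this final section we combine Proposition~\ref{p:relations} with Theorem~\ref{t:nosep} and answer Question~\ref{q:main}.

\begin{theorem}\label{t:criterion}
Let $S$ be a Stone space, $(x_i)_{i\in\omega}$ a sequence in $S$, and $(\A,u)$ a hitting pair. Suppose that for each $A\in\A$ there is $U_A\in\Clop(S)$ with $A=\{i\mid x_i\in U_A\}$. Then $P(S)$ is not a continuous image of an RN Stone space.
\end{theorem}

\begin{proof}
Suppose it is, and let $T_n\colon P(S)\to L_n$ be as in Proposition~\ref{p:relations}(2). For $A\in\A$, the sets
\[
F_A=\{m\in P(S)\mid m(U_A)\ge1/2\}\quad\text{and}\quad G_A=\{m\in P(S)\mid m(U_A)=0\}
\]
are disjoint, and they are closed because $U_A$ is clopen. Hence, $T_n[F_A]\cap T_n[G_A]=\varnothing$ for some $n$ depending on $A$. By Lemma~\ref{l:large}(1), a single $n$ works for all members of a large family $\A'\subseteq\A$. Then $(\A',u)$ is a hitting pair. For each $A\in\A'$, choose $C_A\in\Clop(L_n)$ that contains $T_n[F_A]$ and misses $T_n[G_A]$.

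For $\mu\in D_1$, let $\widetilde\mu=\sum_i\mu(i)\delta_{x_i}\in P(S)$, so that $\widetilde\mu(U_A)=\mu(A)$. Since $T_n$ is total, we can choose $h(\mu)\in T_n[\widetilde\mu]$. For $A\in\A'$, if $\mu(A)=0$ then $h(\mu)\notin C_A$, and if $\mu(A)\ge1/2$ then $h(\mu)\in C_A$. This contradicts Theorem~\ref{t:nosep} applied to $(\A',u)$ and $L_n$.
\end{proof}

A space is \emph{bisequential} \cite{Mic72} if each ultrafilter converging to a point $p$ has a countable subfamily such that every neighborhood of $p$ contains a member of this subfamily.

\begin{corollary}\label{c:biseq}
Let $S$ be a Stone space. If $P(S)$ is a continuous image of an RN Stone space, then every countable subspace of $S$ is bisequential.
\end{corollary}

\begin{proof}
Suppose a countable subspace is not bisequential. It is infinite, so we may identify its underlying set with $\omega$. Let an ultrafilter $u$ converging to $p$ witness the failure, and let $\A$ consist of the traces on $\omega$ of the clopen subsets of $S$ that miss $p$. No member of $\A$ belongs to $u$. Given $Y_i\in u$ for $i\in\omega$, some clopen neighborhood of $p$ contains none of the $Y_i$, and so its complement meets all of them. Thus, $(\A,u)$ is a hitting pair and Theorem~\ref{t:criterion} applies.
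\end{proof}

It remains to find scattered spaces to which the criterion applies. For a family $\A$ of subsets of $\omega$, let $S_\A$ be the Stone space of the boolean algebra generated by $\A$ and the finite subsets of $\omega$. The principal ultrafilters form a dense set of isolated points of $S_\A$, which we identify with $\omega$. Each $A\in\A$ is the trace on $\omega$ of a clopen set, and a point of $S_\A\setminus\omega$ is determined by the members of $\A$ that it contains.

We call $\{A_\alpha\mid\alpha<\omega_1\}$ an \emph{$\omega_1$-chain} if $A_\alpha\setminus A_\beta$ is finite and $A_\beta\setminus A_\alpha$ is infinite whenever $\alpha<\beta$. It is well known that $\omega_1$-chains exist in $\mathsf{ZFC}$.

\begin{lemma}\label{l:examples}
Let $\A$ be an $\omega_1$-chain or an infinite maximal almost disjoint family of infinite subsets of $\omega$. Then $S_\A$ is scattered, and $(\A,u)$ is a hitting pair for some $u$.
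\end{lemma}

\begin{proof}
Let $\A=\{A_\alpha\mid\alpha<\omega_1\}$ be an $\omega_1$-chain. The \emph{index} of a point of $S_\A\setminus\omega$ is the least $\alpha$ such that the point contains $A_\alpha$, or $\omega_1$ if there is no such $\alpha$. Distinct points have distinct indices. In a nonempty subset of $S_\A\setminus\omega$, the point of least index is isolated. Therefore, $S_\A$ is scattered.

Let $I$ be the ideal generated by $\A$ and by all $Y\subseteq\omega$ that have finite intersection with each $A_\alpha$. If $\beta>\alpha_1,\dots,\alpha_r$, then $A_\beta\setminus(A_{\alpha_1}\cup\dots\cup A_{\alpha_r})$ is infinite, and hence is not covered by finitely many such sets $Y$. Thus, $I$ is proper. Let $u$ be an ultrafilter disjoint from $I$, so no member of $\A$ belongs to $u$. Given $Y_i\in u$ for $i\in\omega$, choose $\alpha_i$ with $Y_i\cap A_{\alpha_i}$ infinite. If $\beta<\omega_1$ is above all the $\alpha_i$, then $A_\beta$ meets every $Y_i$. Consequently, $\A$ is large.

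Now let $\A$ be an infinite maximal almost disjoint family. Each $A\in\A$ belongs to exactly one point of $S_\A\setminus\omega$, and this point is isolated in $S_\A\setminus\omega$. Exactly one further point contains no member of $\A$. Therefore, $S_\A$ is scattered, and its third derived set is empty.

Since $\A$ is infinite, no finite union of its members is cofinite. Thus, there is a free ultrafilter $u$ containing no member of $\A$. Given $Y_i\in u$ for $i\in\omega$, choose an infinite set $Y$ that is almost contained in each $Y_i$. By maximality, $A\cap Y$ is infinite for some $A\in\A$, and this $A$ meets every $Y_i$. Consequently, $\A$ is large.
\end{proof}

\begin{theorem}\label{t:main}
Let $\A$ be as in Lemma~\ref{l:examples}. Then $P(S_\A)$ is a separable RN compact space that is not a continuous image of any zero-dimensional RN compact space. If $\A$ is an $\omega_1$-chain, then $P(S_\A)$ has weight $\aleph_1$.
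\end{theorem}

\begin{proof}
By Lemma~\ref{l:examples} and Theorem~\ref{t:facts}(3), $P(S_\A)$ is RN. It is separable because $\omega$ is dense in $S_\A$, and so $D_1$ is dense in $P(S_\A)$. By Lemma~\ref{l:examples} and Theorem~\ref{t:criterion}, it is not a continuous image of an RN Stone space. If $\A$ is an $\omega_1$-chain, then $C(S_\A)$ has density at most $\aleph_1$, so $P(S_\A)$ has weight at most $\aleph_1$. The weight is not countable because every nonempty metrizable compact space is a continuous image of the Cantor space, which is RN.
\end{proof}

\begin{corollary}
Let $\mathsf Z$ be the smallest class of compact spaces that contains the scattered ones and is closed under countable products, closed subspaces, and continuous images.
\begin{enumerate}
\item $\mathsf Z$ is not closed under $S\mapsto P(S)$.
\item There is an Asplund space of density $\aleph_1$ whose dual unit ball, with the weak$^*$ topology, is not in $\mathsf Z$.
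\end{enumerate}
\end{corollary}

\begin{proof}
The continuous images of RN Stone spaces include the scattered compact spaces, and they are closed under the three operations by Theorem~\ref{t:facts}(2). By Proposition~\ref{p:relations}, they all lie in $\mathsf Z$, so they form exactly the class $\mathsf Z$. Let $\A$ be an $\omega_1$-chain. Then $S_\A\in\mathsf Z$, while $P(S_\A)\notin\mathsf Z$ by Theorem~\ref{t:main}. This proves (1). Since $P(S_\A)$ is a closed subspace of the dual unit ball of $C(S_\A)$, we also obtain (2).
\end{proof}

\begin{remark}
\mbox{}
\begin{enumerate}
\item The example given by a maximal almost disjoint family has the least possible Cantor--Bendixson height. Indeed, if the second derived set of $S$ is empty, then $S$ is Eberlein. Hence so is $P(S)$ (see, e.g., \cite{Fab97}), and $P(S)\in\mathsf Z$ by \cite{BRW77}.
\item A compact space is \emph{quasi-RN} \cite{Arv02} if it satisfies the condition of Theorem~\ref{t:facts}(1) with the triangle inequality omitted. The proof of Lemma~\ref{l:quotients} does not use this inequality, so $P(S_\A)$ is not a continuous image of a zero-dimensional quasi-RN compact space either. We do not decide whether every quasi-RN compact space is a continuous image of an RN compact space. Theorem~\ref{t:main} shows that a positive answer cannot be obtained by means of zero-dimensional covers.
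\end{enumerate}
\end{remark}

\end{document}
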